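\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\safe}[1]{#1_{\mathsf{safe}}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\re}[1]{\xrightarrow{#1}}

\title{A Short Proof of Polynomial-Time Minimisation for\\
History-Deterministic Generalised coB\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

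\begin{document}
\maketitle

\begin{abstract}
Casares, Idir, Kuperberg, Mascle and Prakash proved that the number of states of a
history-deterministic generalised coB\"uchi automaton can be minimised in polynomial
time. We give a short, direct proof. It needs neither the safe determinisation of
Kuperberg and Skrzypczak nor the minimisation theorem of Abu Radi and Kupferman. The
only result it cites is that parity games with three priorities can be solved in
polynomial time. As a complement, we shorten the proof that minimisation is
$\NP$-complete for deterministic and history-deterministic generalised B\"uchi automata.
\end{abstract}

\section{Introduction}

Automata on infinite words go back to B\"uchi~\cite{Buc62} and are now a basic tool of
verification and synthesis. In synthesis, an automaton must choose its transitions
without seeing the rest of its input. The automata that can do so are called
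\emph{history-deterministic} (HD). They were introduced by Henzinger and
Piterman~\cite{HP06}, and can be exponentially smaller than deterministic
ones~\cite{KS15}.

Most of these models are hard to minimise. With acceptance on states, the problem is
$\NP$-complete for deterministic and for HD (co)B\"uchi automata~\cite{Sch10,Sch20}.
With acceptance on transitions, it remains so for deterministic (co)B\"uchi and for HD
B\"uchi automata~\cite{AE25}. The exception was found by Abu Radi and
Kupferman~\cite{AK22}, who minimise transition-based HD coB\"uchi automata in polynomial
time. Casares, Idir, Kuperberg, Mascle and Prakash~\cite{CIKMP25} extended this to
\emph{generalised} coB\"uchi automata, which have several colours and accept when one of
them is eventually avoided.

Their proof rests on two substantial theorems. The input is converted to a coB\"uchi
automaton and made safe deterministic by the game construction of Kuperberg and
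Skrzypczak~\cite{KS15}. It is then minimised by the algorithm of~\cite{AK22}, and its
safe components are superposed. Optimality is derived from an injection between safe
components, also from~\cite{AK22}. This is done first for prefix-independent languages,
and then in general by passing to automata over possibly infinite alphabets.

L\"oding and Walukiewicz~\cite{LW25} have since described the minimal HD coB\"uchi
automaton by a congruence, with a proof independent of~\cite{AK22,KS15}. They treat one
colour, and start from the language rather than from a given HD automaton. The layered
automata of Casares, L\"oding and Walukiewicz~\cite{CLW26} extend this canonical form to
all $\omega$-regular languages, and compute it from a layered or deterministic automaton.

\subsection*{Contributions}

We prove the minimisation theorem of~\cite{CIKMP25} directly and in full
(Theorem~\ref{thm:main}). To a state $p$ and a colour $c$ we attach a \emph{profile}:
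the language of $p$, together with the set of words that can be read from $p$ while
avoiding $c$. The proof turns on one observation.

\begin{quote}
A maximal profile occurs in every suitably pruned HD automaton for the language, at a
state and colour where \emph{avoiding the colour is itself history-deterministic}.
\end{quote}

\noindent
Applied to a competing automaton, this gives the lower bound, because distinct residuals
of the profile must then occupy distinct states. Applied to the input, it gives the
algorithm, because maximal profiles can then be found by simulation. Thus safe
determinism is never needed. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
\textbf{Step of the earlier proof} & \textbf{In this paper}\\
\hline\hline
Pruning and normalising the input & Kept (Lemma~\ref{lem:tidy})\\
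Safe determinisation~\cite{KS15} & Not needed\\
Safe centralisation and safe minimisation~\cite{AK22} & Selecting states (Lemma~\ref{lem:select})\\
Injection between safe components~\cite{AK22} & Lemma~\ref{lem:key} and counting\\
Reduction to prefix-independent languages~\cite{CIKMP25} & Not needed\\
Superposition~\cite{CIKMP25} & Kept (Section~\ref{sec:construction})\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

Section~\ref{sec:np} is not needed for Theorem~\ref{thm:main}. It gives a short proof of
the $\NP$-completeness results of~\cite{CIKMP25} on state minimisation. We do not revisit
their result on minimising states and colours together.

\paragraph{Borrowed ideas.}
The output automaton is the superposition of~\cite{CIKMP25}. The order on profiles, the
diagonal argument of Lemma~\ref{lem:key}, and its use back and forth between two automata
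come from~\cite[Section~3.1]{AK22}, where the automata are safe deterministic and have one
colour. What we add is that this argument produces a \emph{strategy} as well as an
inclusion of languages, and that the strategy can replace safe determinism throughout.
The resolver in Proposition~\ref{prop:correct} is the longest-suffix strategy
of~\cite{KS15,LW25}. Lemmas~\ref{lem:good}, \ref{lem:sim} and~\ref{lem:tidy} are standard
(see~\cite{HP06,KS15,AJP24}), and we include their proofs.

\section{Preliminaries}

For $L\subseteq\Sigma^\omega$ and $u\in\Sigma^*$, the language
$u^{-1}L=\{w\mid uw\in L\}$ is a \emph{residual} of $L$. We write
$[n]=\{1,\dots,n\}$.

\subsection{Automata and acceptance conditions}

An \emph{automaton} $\A$ over a finite alphabet $\Sigma$ has a finite set $Q$ of states,
an initial state, transitions $\Delta\subseteq Q\times\Sigma\times Q$, and a finite
non-empty set $C$ of colours. Each transition carries a subset of $C$. Automata are
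\emph{complete}: each state has at least one transition on each letter, and exactly one
if the automaton is \emph{deterministic}. We put $|\A|=|Q|$. Running times are measured
in $|Q|+|\Sigma|+|C|$.

A path is \emph{$c$-safe} if none of its transitions carries the colour $c$. A \emph{run}
is an infinite path. In a \emph{generalised coB\"uchi} automaton, a run is accepting if
it has a $c$-safe suffix for some $c\in C$. In a \emph{generalised B\"uchi} automaton, it
is accepting if it has no such suffix. The word ``generalised'' is dropped when $|C|=1$.
We write $\Lang(q)$ for the set of labels of accepting runs from $q$. The automaton
\emph{recognises} the language of its initial state, and two automata are
\emph{equivalent} if they recognise the same language.

\subsection{History-determinism}

A \emph{resolver} for a state $q$ is a map $\sigma\colon\Sigma^+\to\Delta$ such that, for
every $w=a_0a_1\cdots\in\Sigma^\omega$, the sequence $\sigma(a_0)\sigma(a_0a_1)\cdots$ is
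a run from $q$ labelled $w$, which is accepting if $w\in\Lang(q)$. A state is HD if it
has a resolver, and an automaton is HD if its initial state is.

\begin{remark}
The definitions of~\cite{CIKMP25} allow incomplete automata but, like ours, require
resolvers to be total. This gives the same minimisation problem. An input can be
completed with a rejecting sink, and an HD automaton becomes complete when the states and
transitions unused by a resolver are deleted. If resolvers may also get stuck on rejected
words, the optimum drops by one exactly when the language is non-empty and has an empty
residual, since the sink can then be omitted.
\end{remark}

\subsection{Simulation}

Let $p$ and $q$ be states of one automaton, or of two automata with the same type of
acceptance. In the \emph{fair simulation game}~\cite{HKR02}, Adam builds a run from $p$
and Eve builds a run from $q$. In each round, Adam takes a transition and Eve answers
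with a transition on the same letter. Eve wins if her run is accepting or Adam's is not.
We write $p\preceq q$ if she has a winning strategy.

A \emph{parity game} is played on a finite graph whose edges have integer priorities. Eve
wins if the largest priority seen infinitely often is even. With priorities in
$\{0,1,2\}$, the winner can be computed in polynomial time~\cite{Jur00}.

\section{First properties}

\subsection{Good transitions and simulation}

Every transition $p\re{a}q$ satisfies $\Lang(q)\subseteq a^{-1}\Lang(p)$. We call it
\emph{good} if equality holds and both $p$ and $q$ are HD.

\begin{lemma}\label{lem:good}
Resolvers use only good transitions.
\end{lemma}

\begin{proof}
Suppose that a resolver $\sigma$ for $p$ reaches $q$ on reading $u$. Then
$\Lang(q)\subseteq u^{-1}\Lang(p)$, and $v\mapsto\sigma(uv)$ builds an accepting run from
$q$ on every word of $u^{-1}\Lang(p)$. So $q$ is HD and $\Lang(q)=u^{-1}\Lang(p)$.
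\end{proof}

\begin{lemma}\label{lem:sim}
The relation $\preceq$ is decidable in polynomial time. Moreover:
\begin{enumerate}
\item[(a)] if $p\preceq q$, then $\Lang(p)\subseteq\Lang(q)$;
\item[(b)] if $\Lang(p)\subseteq\Lang(q)$ and $q$ is HD, then $p\preceq q$;
\item[(c)] if $p\preceq q$, $\Lang(p)=\Lang(q)$ and $p$ is HD, then $q$ is HD.
\end{enumerate}
In particular, the languages of two HD states can be compared in polynomial time.
\end{lemma}

\begin{proof}
Give each player a counter that points to a colour, and advances cyclically whenever that
player produces this colour. A run sees all colours infinitely often exactly when its
counter advances infinitely often. For generalised coB\"uchi acceptance, give a round
priority $2$ if Adam's counter advances, $1$ if only Eve's does, and $0$ otherwise. For
generalised B\"uchi acceptance, exchange the two counters. This turns the simulation game
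into a parity game of polynomial size with three priorities.

For (a), let Adam play an accepting run. For (b), let Eve follow a resolver. For (c),
feed the moves of a resolver for $p$ to Eve's winning strategy. Her answers form a
resolver for $q$.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
Let $X$ be a set of states such that every inclusion-maximal member of
$\{\Lang(x)\mid x\in X\}$ is the language of an HD state of $X$. Then the states of $X$
that are HD and have a maximal language can be found in polynomial time.
\end{lemma}

\begin{proof}
We show that they are the $x\in X$ that pass the following test: for all $y\in X$, if
$x\preceq y$ then $y\preceq x$.

Let $x$ be HD with a maximal language. If $x\preceq y$, then $\Lang(x)=\Lang(y)$ by (a),
so $y\preceq x$ by (b). Conversely, let $x$ pass the test. Choose an HD state $y\in X$
whose language is maximal and contains $\Lang(x)$. Then $x\preceq y$ by (b), so
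$y\preceq x$. Hence $\Lang(x)=\Lang(y)$ by (a), and $x$ is HD by (c).
\end{proof}

\begin{corollary}\label{cor:good}
The good transitions leaving an HD state $p$ can be found in polynomial time.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:select} to the $a$-successors of $p$, for each letter $a$. By
Lemma~\ref{lem:good}, one of them is HD and has the greatest possible language,
$a^{-1}\Lang(p)$.
\end{proof}

\subsection{Tidy automata}

A generalised coB\"uchi automaton is \emph{tidy} if all its states are reachable, all its
transitions are good, and, for each colour $c$, every $c$-safe transition lies on a
$c$-safe cycle. If a tidy automaton recognises $L$, then all its states are HD, and every
path labelled $u$ from the initial state ends in a state with language $u^{-1}L$. A state
may still have several $c$-safe transitions on the same letter.

\begin{lemma}\label{lem:tidy}
An HD generalised coB\"uchi automaton can be turned in polynomial time into an equivalent
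tidy one, without adding states.
\end{lemma}

\begin{proof}
Using Corollary~\ref{cor:good}, explore the good transitions from the initial state and
delete everything else. By Lemma~\ref{lem:good}, each remaining state keeps its
resolvers, and hence its language. So the result is complete and its transitions are
still good. Next, for each $c$, add colour $c$ to the transitions that lie on no $c$-safe
cycle. A $c$-safe path takes each of them at most once, so the accepting runs do not
change.
\end{proof}

\section{Polynomial-time minimisation of HD generalised coB\"uchi automata}

\begin{theorem}[{\cite[Theorem~11]{CIKMP25}}]\label{thm:main}
There is a polynomial-time algorithm that takes an HD generalised coB\"uchi automaton and
returns an equivalent HD generalised coB\"uchi automaton with the least possible number
of states.
\end{theorem}

By Lemma~\ref{lem:tidy}, we may assume that the input $\A$ is tidy. Let $L$ be its
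language. Section~\ref{sec:profiles} identifies what all tidy automata for $L$ have in
common, and Section~\ref{sec:construction} builds the minimal automaton from it.

\subsection{Maximal profiles}\label{sec:profiles}

Let $\safe{\A}$ be the coB\"uchi automaton with states $(Q\times C)\cup\{\bot\}$ and the
following transitions:
\begin{itemize}
\item an uncoloured transition $(p,c)\re{a}(q,c)$ for each $c$-safe transition
$p\re{a}q$ of $\A$;
\item a coloured transition to $\bot$ from every state, including $\bot$, on every letter.
\end{itemize}
Its initial state plays no role. The language $\Lang(p,c)$ of the state $(p,c)$ consists
of the labels of the $c$-safe runs of $\A$ from $p$. Note that $(p,c)$ need not be HD,
although $p$ is.

The \emph{profile} of $(p,c)$ is the pair $(\Lang(p),\Lang(p,c))$. We order pairs of
languages by
\[(R,S)\le(R',S')\quad\text{if}\quad R=R'\text{ and }S\subseteq S'.\]
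Let $\Pi$ be the set of maximal elements among the profiles of $\A$. For $\pi=(R,S)$, put
\[v^{-1}\pi=(v^{-1}R,\,v^{-1}S)\qquad\text{and}\qquad
\Res(\pi)=\{v^{-1}\pi\mid v\in\Sigma^*,\ v^{-1}S\neq\emptyset\}.\]
We define $\safe{\B}$ and profiles in the same way for any tidy automaton $\B$.

\begin{lemma}\label{lem:res}
Let $\B$ be tidy, and let $(q,d)$ be an HD state of $\safe{\B}$ with profile $\pi$. Then
$\Res(\pi)$ is the set of profiles of the states $(q',d)$ that have a non-empty language
and are reachable from $(q,d)$ by good transitions.
\end{lemma}

\begin{proof}
Let $\pi=(R,S)$. By Lemma~\ref{lem:good}, every word $v$ labels a path of good
transitions from $(q,d)$. Any such path ends in a state with language $v^{-1}S$. If this
language is non-empty, the state has the form $(q',d)$, and $\Lang(q')=v^{-1}R$ because
$\B$ is tidy.
\end{proof}

The next lemma is the heart of the proof.

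\begin{lemma}\label{lem:key}
Let $\A$ and $\B$ be any two tidy automata recognising $L$. For every profile $\pi$ of
$\A$, there is a state $(q,d)$ of $\safe{\B}$ whose profile $\pi'$ satisfies
$\pi\le\pi'$, and which is HD if $\pi=\pi'$.
\end{lemma}

\begin{proof}
Let $\pi=(R,S)$ be the profile of $(p,c)$, and let $\sigma$ be a resolver for the initial
state of $\B$. Let $U\neq\emptyset$ be the set of labels of paths from the initial state
of $\A$ to $p$. We claim:
\begin{quote}
There are $u\in U$ and a colour $d$ of $\B$ such that, for all $w\in S$, the run built by
$\sigma$ on $uw$ is $d$-safe after $u$.
\end{quote}
Suppose not. Then, for every $u\in U$ and every $d$, some word of $S$ has a prefix $v$
such that $\sigma$ produces $d$ while reading $v$ after $u$. The word $v$ labels a
$c$-safe path from $p$. Since $\A$ is tidy, this path extends to a $c$-safe cycle at $p$,
labelled $vv'$. As $uvv'\in U$, we can repeat this step forever, letting $d$ run
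cyclically through the colours of $\B$. On the limit word, $\A$ has a run that is
eventually $c$-safe, while $\sigma$ produces every colour infinitely often. This
contradiction proves the claim.

Let $q$ be the state that $\sigma$ reaches on $u$. Then $\Lang(q)=u^{-1}L=R$, and the
claim gives $S\subseteq\Lang(q,d)$. If $S=\Lang(q,d)$, the claim also gives a resolver
for $(q,d)$: copy the moves that $\sigma$ makes after $u$, and go to $\bot$ if $\sigma$
ever produces $d$.
\end{proof}

\begin{corollary}\label{cor:max}
Let $\B$ be a tidy automaton recognising $L$, possibly $\A$ itself. Every $\pi\in\Pi$ is
the profile of an HD state of $\safe{\B}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:key} from $\A$ to $\B$, and then from $\B$ to $\A$. This gives
$\pi\le\pi'\le\pi''$, where $\pi''$ is a profile of $\A$. Since $\pi$ is maximal,
$\pi=\pi'$.
\end{proof}

\subsection{The minimal automaton}\label{sec:construction}

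For a residual $R$ of $L$, let $\Res_R(\pi)$ be the set of pairs in $\Res(\pi)$ with
first component $R$. For $\pi\in\Pi$, this set is finite by Corollary~\ref{cor:max} and
Lemma~\ref{lem:res}. Put
\[n_R=\max\Bigl(1,\ \max_{\pi\in\Pi}|\Res_R(\pi)|\Bigr).\]
For each $\pi\in\Pi$, choose an injective map $\phi_\pi$ on $\Res(\pi)$ that sends each
$\Res_R(\pi)$ into $\{R\}\times[n_R]$. We define a generalised coB\"uchi automaton $\M$
as follows.
\begin{itemize}
\item The states are the pairs $(R,i)$, with $R$ a residual of $L$ and $i\in[n_R]$. The
initial state is $(L,1)$.
\item There is a transition $(R,i)\re{a}(a^{-1}R,j)$ for all $R$, $a$, $i$ and $j$.
\item The set of colours is $\Pi$. The $\pi$-safe transitions are exactly those of the
form
\[\phi_\pi(\tau)\re{a}\phi_\pi(a^{-1}\tau),\qquad\text{with }\tau,\ a^{-1}\tau\in\Res(\pi).\]
\end{itemize}

\begin{example}
We take the running example of~\cite{CIKMP25}. Let $|\Sigma|\ge2$, and let $L$ contain
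the words in which some factor $xx$, with $x\in\Sigma$, occurs finitely often. A tidy
automaton for $L$ stores the last letter and produces colour $x$ on reading $xx$. Its
maximal profiles are the pairs $\pi_x=(L,S_x)$, where $S_x$ is the set of words without
the factor $xx$. The only residual of $L$ is $L$, and
$\Res(\pi_x)=\{\pi_x,x^{-1}\pi_x\}$. So $\M$ has two states.
\end{example}

\begin{proposition}[Correctness]\label{prop:correct}
The automaton $\M$ recognises $L$ and is HD.
\end{proposition}

\begin{proof}
Suppose that a run from $(L,1)$ on $uw$ is $\pi$-safe after $u$, where $\pi=(R,S)$. After
$u$ it is in some state $\phi_\pi(v^{-1}\pi)$, and comparing first components gives
$v^{-1}R=u^{-1}L$. Since $\phi_\pi$ is injective, after each further prefix $x$ of $w$
the run is in $\phi_\pi((vx)^{-1}\pi)$. In particular, $(vx)^{-1}S\neq\emptyset$. As $S$
is the set of labels of the infinite paths from a vertex of a finite graph, K\"onig's
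lemma gives $vw\in S\subseteq R$. Hence $uw\in L$.

It remains to give a resolver that accepts every word of $L$. A \emph{candidate} is a
pair $(t,\pi)\in\mathbb{N}\times\Pi$. We order candidates by $t$, breaking ties by a
fixed order on $\Pi$. A candidate $(t,\pi)$ with $\pi=(R,S)$ \emph{fits} a finite word
$x$ if
\[x=uv,\qquad |u|=t,\qquad u^{-1}L=R,\qquad v^{-1}S\neq\emptyset.\]
Having read a non-empty word $x$, the resolver moves to $\phi_\pi(v^{-1}\pi)$ for the
least candidate that fits $x$, or to $(x^{-1}L,1)$ if none fits. This state has first
component $x^{-1}L$, so the move is always available.

Along an infinite word, a candidate $(t,\pi)$ fits either finitely many prefixes, or all
prefixes of length at least $t$. A word of $L$ has a candidate of the second kind.
Indeed, an accepting run of $\A$ splits it as $uw$ with $\Lang(p)=u^{-1}L$ and
$w\in\Lang(p,c)$ for some $(p,c)$. We then take $t=|u|$ and any $\pi\in\Pi$ above the
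profile of $(p,c)$. The least candidate $(t,\pi)$ of the second kind has finitely many
predecessors, so from some point on it is always the one chosen. From then on, the run is
$\pi$-safe.
\end{proof}

\begin{proposition}[Minimality]\label{prop:min}
Every HD generalised coB\"uchi automaton $\B$ recognising $L$ has at least $|\M|$ states.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tidy}, we may assume that $\B$ is tidy. Let $R$ be a residual of $L$.
At least one state of $\B$ has language $R$. Now let $\pi\in\Pi$. By
Corollary~\ref{cor:max} and Lemma~\ref{lem:res}, there is a single colour $d$ such that
each $\tau\in\Res_R(\pi)$ is the profile of some $(q_\tau,d)$. The states $q_\tau$ have
language $R$, and they are distinct because $d$ is fixed. So at least $n_R$ states of
$\B$ have language $R$. Summing over $R$ gives $|\B|\ge\sum_R n_R=|\M|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
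It remains to compute $\M$ in polynomial time. We represent residuals of $L$ by states of
$\A$, and the profiles we need by HD states of $\safe{\A}$. Lemma~\ref{lem:sim} decides
when two representatives denote the same object. The maps $R\mapsto a^{-1}R$ are read off
the transitions of $\A$.
\begin{enumerate}
\item For each residual $R$, apply Lemma~\ref{lem:select} in $\safe{\A}$ to the set
$\{(p,c)\mid\Lang(p)=R\}$. Its hypothesis holds by Corollary~\ref{cor:max} with $\B=\A$.
This yields $\Pi$, with an HD representative for each member.
\item From each representative, explore the good transitions of $\safe{\A}$ using
Corollary~\ref{cor:good}. Discard the states with empty language, that is, with the same
language as $\bot$. By Lemma~\ref{lem:res}, this yields $\Res(\pi)$, and the good
$a$-transitions give the map $\tau\mapsto a^{-1}\tau$.
\item Number the elements of each $\Res_R(\pi)$ and write down $\M$. It has at most
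$|Q|\,|C|$ colours and, by Proposition~\ref{prop:min}, at most $|Q|$ states.\qedhere
\end{enumerate}
\end{proof}

\section{NP-completeness for deterministic and HD generalised B\"uchi automata}
\label{sec:np}

\begin{theorem}[\cite{CIKMP25}]\label{thm:np}
Fix one of the following classes of automata: HD generalised B\"uchi, deterministic
generalised B\"uchi, or deterministic generalised coB\"uchi. Given an automaton $\A$ in
the class and a number $n$, it is $\NP$-complete to decide whether the class contains an
equivalent automaton with at most $n$ states.
\end{theorem}

Exchanging the two acceptance conditions complements a deterministic automaton, so we
treat only the B\"uchi classes. As in~\cite{CIKMP25}, we bound the number of colours by
comparison with a deterministic B\"uchi automaton, and we reduce from $3$-colouring by
inserting cycles into accepting runs. A product construction replaces their pigeonhole
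argument, and a different language avoids their case analysis. Unlike theirs, our
language is not prefix-independent, and our threshold is seven states rather than three.

\subsection{Containment in NP}

This subsection uses one further result: an HD B\"uchi automaton with $m$ states has an
equivalent deterministic B\"uchi automaton with $O(m^2)$ states~\cite[Theorem~8]{KS15}.
Applying it to the product of $\A$ with the counter from Lemma~\ref{lem:sim}, we obtain a
deterministic B\"uchi automaton $\D$ of polynomial size for the language $L$ of $\A$.

Let $\B$ be any generalised B\"uchi automaton recognising $L$. Take the reachable part of
$\B\times\D$ and delete the transitions that are coloured in $\D$. Let $K$ be a strongly
connected component of the result that contains a transition. A run that reaches $K$,
stays there and takes all its transitions infinitely often reads a word outside $L$. So
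some colour $c_K$ of $\B$ is absent from $K$. Keep only the colours $c_K$, or one
arbitrary colour if there is no such $K$. Accepting runs of $\B$ stay accepting. A run on
a word outside $L$ eventually stays in some $K$, so it stays rejecting. Hence
$|\B|\,|\D|$ colours suffice, and (history-)determinism is preserved.

If $n\ge|\A|$, the answer is yes. Otherwise, guess $\B$ with at most $n$ states and
polynomially many colours, deterministic if required. Check that the initial states of
$\A$ and $\B$ simulate each other. By Lemma~\ref{lem:sim}, this takes polynomial time,
and it holds exactly when $\B$ is HD and equivalent to $\A$.

\subsection{Hardness of state minimisation}

We reduce from $3$-colourability, which is $\NP$-hard~\cite{Sto73}. Let $G=(V,E)$ be a
graph without loops and with at least one edge. Over $\Sigma=V\cup\{\#\}$, put
\[L_G=(VV\#\#)^\omega\setminus\bigcup_{\{u,v\}\in E}\Sigma^*\{uu\#\#,\,vv\#\#\}^\omega.\]

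\begin{lemma}\label{lem:col-aut}
From a proper colouring $f\colon V\to[k]$, one can build in polynomial time a
deterministic generalised B\"uchi automaton for $L_G$ with $k+4$ states.
\end{lemma}

\begin{proof}
The states are $1,\dots,k,s_0,s_2,s_3$ and a sink, and the set of colours is $E$. For
$x\in V$ and $i\in[k]$, take the transitions
\[s_0\re{x}f(x),\qquad i\re{x}s_2,\qquad s_2\re{\#}s_3,\qquad s_3\re{\#}s_0.\]
All of them carry the colour $e$, except for the two $\#$-transitions and the transitions
$s_0\re{x}f(x)\re{x}s_2$ with $x\in e$. All remaining transitions are uncoloured and lead
to the sink. Since $f$ separates the ends of $e$, a block $xy\#\#$ read from $s_0$ avoids
$e$ exactly when $x=y\in e$.
\end{proof}

\begin{lemma}\label{lem:aut-col}
If an HD generalised B\"uchi automaton with at most $7$ states recognises $L_G$, then $G$
is $3$-colourable.
\end{lemma}

\begin{proof}
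Delete what a resolver never uses, so that all transitions are good. The language $L_G$
has five residuals: $\emptyset$, and $R_0,\dots,R_3$, where $R_i$ is reached by the
prefixes of $(VV\#\#)^\omega$ whose length is $i$ modulo $4$. Each is the language of
some state. So at most three states have language $R_1$, and one of $R_0,R_2,R_3$ is the
language of exactly one state $s$. In these three cases, let $(\alpha,\beta)$ be
$(\varepsilon,\#\#)$, $(\#\#,\varepsilon)$ and $(\#,\#)$ respectively. For $x,y\in V$,
every path from $s$ labelled $\alpha xy\beta$ returns to $s$. Let $N(x)$ be the set of
states reached from $s$ on $\alpha x$. It is a non-empty set of states with language
$R_1$.

Suppose that $N(u)\subseteq N(v)$ for some edge $\{u,v\}$. Take an accepting run from $s$
on $(\alpha uv\beta)^\omega$. After each $\alpha u$, it is in some state
$q\in N(u)\subseteq N(v)$, where we insert a cycle $q\re{u\beta}s\re{\alpha v}q$. The new
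run is still accepting. However, it reads
$(\alpha uu\beta\alpha vv\beta)^\omega\notin\Lang(s)$, a contradiction.

So adjacent vertices have incomparable sets $N(x)$. The non-empty subsets of $\{1,2,3\}$
split into three chains:
\[\{1\}\subset\{1,2\}\subset\{1,2,3\},\qquad\{2\}\subset\{2,3\},\qquad\{3\}\subset\{1,3\}.\]
Colouring $x$ by the chain that contains $N(x)$ gives a proper $3$-colouring.
\end{proof}

The reduction applies Lemma~\ref{lem:col-aut} to an injective colouring of $G$ and sets
$n=7$. By Lemmas~\ref{lem:col-aut} and~\ref{lem:aut-col}, in both the deterministic and
the HD case the answer is yes exactly when $G$ is $3$-colourable. This proves
Theorem~\ref{thm:np}.

\section{Conclusion}

The least number of states of an HD generalised coB\"uchi automaton for $L$ is
$\sum_R n_R$, and this number can be read off the maximal profiles of any tidy automaton
for $L$. Both the lower bound and the algorithm come from Corollary~\ref{cor:max}, which
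finds history-determinism inside the safe part of the automaton. We do not know whether
the same observation shortens the minimisation of layered automata~\cite{CLW26}.

\begin{thebibliography}{99}

\bibitem{AE25}
B.~Abu Radi and R.~Ehlers.
Characterizing the polynomial-time minimizable $\omega$-automata.
arXiv:2504.20553, 2025.

\bibitem{AK22}
B.~Abu Radi and O.~Kupferman.
Minimization and canonization of GFG transition-based automata.
\emph{Logical Methods in Computer Science}, 18(3):16:1--16:33, 2022.

\bibitem{AJP24}
R.~Acharya, M.~Jurdzi\'nski and K.~Prakash.
Lookahead games and efficient determinisation of history-deterministic B\"uchi automata.
arXiv:2404.17530, 2024.

\bibitem{Buc62}
J.~R.~B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, Stanford University Press, 1962.

\bibitem{CIKMP25}
A.~Casares, O.~Idir, D.~Kuperberg, C.~Mascle and K.~Prakash.
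On the minimisation of deterministic and history-deterministic generalised (co)B\"uchi
automata.
In \emph{CSL 2025}, LIPIcs 326, 22:1--22:18. Long version: arXiv:2407.18090.

\bibitem{CLW26}
A.~Casares, C.~L\"oding and I.~Walukiewicz.
Layered automata: A canonical model for automata over infinite words.
arXiv:2601.15940, 2026.

\bibitem{HKR02}
T.~A.~Henzinger, O.~Kupferman and S.~K.~Rajamani.
Fair simulation.
\emph{Information and Computation}, 173(1):64--81, 2002.

\bibitem{HP06}
T.~A.~Henzinger and N.~Piterman.
Solving games without determinization.
In \emph{CSL 2006}.

\bibitem{Jur00}
M.~Jurdzi\'nski.
Small progress measures for solving parity games.
In \emph{STACS 2000}.

\bibitem{KS15}
D.~Kuperberg and M.~Skrzypczak.
On determinisation of good-for-games automata.
In \emph{ICALP 2015}.

\bibitem{LW25}
C.~L\"oding and I.~Walukiewicz.
Minimal history-deterministic co-B\"uchi automata: Congruences and passive learning.
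In \emph{LICS 2025}. Long version: arXiv:2505.14304.

\bibitem{Sch10}
S.~Schewe.
Beyond hyper-minimisation---minimising DBAs and DPAs is NP-complete.
In \emph{FSTTCS 2010}.

\bibitem{Sch20}
S.~Schewe.
Minimising good-for-games automata is NP-complete.
In \emph{FSTTCS 2020}.

\bibitem{Sto73}
L.~Stockmeyer.
Planar 3-colorability is polynomial complete.
\emph{SIGACT News}, 5(3):19--25, 1973.

\end{thebibliography}

\end{document}
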